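\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[margin=25.4mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\def\no{\noindent}
\def\sm{\setminus}
\def\es{\emptyset}
\newcommand{\pf}[1]{\smallskip\no{\it Proof of #1}.~}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\case}[1]{\medskip\no{\bf #1}~}

\begin{document}

\title{The chromatic number of ($P_5$, 4-wheel)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\chi$, $\chi_f$ and $\omega$ denote the chromatic number, the fractional chromatic number and the clique number. Char and Karthick proved that ($P_5$,\,$4$-wheel)-free graphs satisfy $\chi\le\frac32\omega$, and Wu showed that $\lfloor\frac32\omega\rfloor$ is attained for every $\omega$. In this paper, we show that every ($P_5$,\,$4$-wheel)-free graph $G$ satisfies $\chi(G)=\lceil\chi_f(G)\rceil\le\lceil r(G)\,\omega(G)\rceil$. Here $r(G)<\frac32$ depends only on which graphs of an explicit list $G$ contains. The list consists of two families of powers of cycles and the complement of the icosahedron. For every $G$, the constant $r(G)$ is best possible for the clique-blowups of $G$. This sharpens the earlier bounds, identifies the obstructions to a conjectured bound of $\lceil\frac{10}7\omega\rceil$, and proves Reed's conjecture for this class.
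\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple. We write $\chi(G)$, $\chi_f(G)$, $\omega(G)$, $\alpha(G)$ and $\Delta(G)$ for the chromatic number, fractional chromatic number, clique number, stability number and maximum degree of $G$. A graph \emph{contains} $H$ if it has an induced subgraph isomorphic to $H$, and is \emph{$H$-free} otherwise. The path and the cycle on $k$ vertices are $P_k$ and $C_k$. A \emph{$k$-wheel} consists of a $C_k$, its \emph{rim}, and a \emph{hub} adjacent to the whole rim. A \emph{clique-blowup} of $G$ is obtained by substituting cliques for its vertices.

Gy\'arf\'as \cite{Gy} proved that the chromatic number of a $P_5$-free graph is bounded by a function of its clique number, and Nguyen \cite{Ng} recently obtained a polynomial bound. Much sharper results are known when a second graph is forbidden. Choudum, Karthick and Shalu \cite{CKS} proved $\chi\le\lceil\frac54\omega\rceil$ for ($P_5,C_4$)-free graphs. For the larger class of ($P_5$,\,$4$-wheel)-free graphs, Char and Karthick \cite{CK} proved $\chi\le\frac32\omega$ and gave examples with $\chi\ge\frac{10}7\omega$. They later conjectured that $\chi\le\lceil\frac{10}7\omega\rceil$ \cite{CKsurvey}. Wu \cite{Wu} disproved this by showing that complements of Andr\'asfai graphs, used earlier by Chudnovsky and Ovetsky \cite{CO} for quasi-line graphs, attain $\lfloor\frac32\omega\rfloor$. So no better bound in terms of $\omega$ alone exists.

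We determine the chromatic number of each graph in this class, and find the induced subgraphs responsible for each value of the ratio between $\chi$ and $\omega$. Let $C_n^{d-1}$ be the graph on $\mathbb Z_n$ in which two vertices are adjacent when their cyclic distance is less than $d$. Let $I$ be the complement of the icosahedron. Let $\cal B$ be the following list.
\[
\begin{array}{l|ccc}
J & \alpha(J) & \omega(J) & |V(J)|/(\alpha(J)\omega(J))\\[2pt] \hline
\rule{0pt}{14pt}C_{3d-1}^{d-1}\ (d\ge2) & 2 & d & \frac32-\frac1{2d}\\[4pt]
C_{3d-2}^{d-1}\ (d\ge2) & 2 & d & \frac32-\frac1{d}\\[4pt]
I & 3 & 3 & \frac43
\end{array}
\]
These graphs are ($P_5$,\,$4$-wheel)-free. Indeed, the powers of cycles are $3K_1$-free and have chordal neighborhoods, while $I$ is $2K_2$-free and each of its neighborhoods induces $C_5\cup K_1$. Let $r(G)$ be the largest entry of the last column over all $J\in\cal B$ that $G$ contains, and let $r(G)=1$ if there is no such $J$.

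\begin{thm}\label{main}
Every ($P_5$,\,$4$-wheel)-free graph $G$ satisfies
\[\chi(G)=\lceil\chi_f(G)\rceil\le\lceil r(G)\,\omega(G)\rceil .\]
Moreover, $r(G)$ is the least constant $c$ such that every clique-blowup $G'$ of $G$ satisfies $\chi(G')\le\lceil c\,\omega(G')\rceil$.
\end{thm}

Theorem~\ref{main} has the following consequences for a ($P_5$,\,$4$-wheel)-free graph $G$.
\begin{itemize}\itemsep=0pt
\item Since $r(G)\le\frac32-\frac1{2\omega(G)}$, we recover $\chi(G)\le\lfloor\frac32\omega(G)\rfloor$ \cite{CK}.
\item The conjectured bound $\lceil\frac{10}7\omega(G)\rceil$ holds unless $G$ contains $C_{3d-1}^{d-1}$ with $d\ge8$ or $C_{3d-2}^{d-1}$ with $d\ge15$. Each of these graphs has a clique-blowup that violates it.
\item Every member of $\cal B$ except $C_5$ contains $C_4$, so we recover the bound of \cite{CKS}.
\item Reed's conjecture \cite{Reed} holds for $G$, that is, $\chi(G)\le\lceil\frac12(\Delta(G)+1+\omega(G))\rceil$. This is because every graph satisfies $\chi_f\le\frac12(\Delta+1+\omega)$ \cite[Chapter 21]{MR}.
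\end{itemize}
Neither hypothesis can be dropped from the equality. The join of two $C_5$'s is $P_5$-free and has $\chi=6$ and $\chi_f=5$. The Gr\"otzsch graph is ($P_6$,\,$4$-wheel)-free and has $\chi=4$ and $\chi_f=\frac{29}{10}$. The equality $\chi=\lceil\chi_f\rceil$ was previously known for some claw-free classes, such as fuzzy circular interval graphs \cite{EN} and $h$-perfect line graphs \cite{Ben}.

We derive Theorem~\ref{main} from a weighted version. For $w:V(H)\to\mathbb Z_{\ge0}$, let $\chi(H,w)$, $\chi_f(H,w)$ and $\omega(H,w)$ be the parameters of the clique-blowup of $H$ in which $v$ is replaced by $w(v)$ vertices.

\begin{thm}\label{weighted}
If $H$ is ($P_5$,\,$4$-wheel)-free, then for every $w$,
\[{\rm(I)}\quad\chi(H,w)=\lceil\chi_f(H,w)\rceil,\qquad\qquad{\rm(II)}\quad\chi_f(H,w)\le r(H)\,\omega(H,w).\]
\end{thm}

\pf{Theorem~\ref{main}, assuming Theorem~\ref{weighted}}
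Only the minimality of $r(G)$ needs an argument, and we may assume $r(G)>1$. Let $J\in\cal B$ be an induced subgraph attaining $r(G)$. Replace each vertex of $J$ by a clique of size $t$. The resulting graph has $\chi\ge t|V(J)|/\alpha(J)$ and $\omega\le t\,\omega(J)+|V(G)|$. Now let $t\to\infty$. \eop

In the language of Gerke and McDiarmid \cite{GM}, the imperfection ratio of $G$ is exactly $r(G)$. In particular, it equals $\frac32-\frac1s$ for some integer $s\ge2$.

Section~\ref{sec-prel} contains notation and two lemmas. Section~\ref{sec-C5} recalls the partition around a $C_5$ from \cite{CK}, on which our work builds. Section~\ref{sec-struc} refines it to a structure theorem, and Section~\ref{sec-col} proves Theorem~\ref{weighted}.

\section{Preliminaries}\label{sec-prel}
We write $N(v)$ for the set of neighbors of $v$, $M(v)$ for the set of its nonneighbors other than $v$, and $w(S)=\sum_{v\in S}w(v)$. Two sets are \emph{complete} (\emph{anticomplete}) to each other if all (no) edges between them are present. A \emph{module} is a set to which each outside vertex is complete or anticomplete. A graph is \emph{twin-free} if it has no module of size two. An \emph{atom} is a connected graph with no clique cutset. If $S$ induces a $P_3$-free graph, its components are the \emph{$S$-cliques}. \emph{Wheel-free} means free of $4$-wheels and $5$-wheels. Paths written $v_1$-$v_2$-$\cdots$-$v_k$ are induced.

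A \emph{fractional $k$-coloring} of $(H,w)$ assigns nonnegative masses of total $k$ to stable sets, so that the sets containing $v$ have total mass exactly $w(v)$. The empty set is allowed. The sets of positive mass are its \emph{classes}. By linear programming duality,
\begin{equation}\label{dual}
\chi_f(H,w)=\max\Big\{\sum_v\phi(v)w(v):\ \phi\ge0,\ \phi(S)\le1\text{ for all stable sets }S\Big\}.
\end{equation}
The following observations hold in every $4$-wheel-free graph.
\begin{enumerate}[label=(O\arabic*)]\itemsep=0pt
\item The common neighbors of two nonadjacent vertices induce a $P_3$-free graph.
\item If the graph is twin-free, a module that induces a $P_3$-free graph has at most one vertex.
\item If $K,K'$ are disjoint cliques and some other vertex is complete to both, then the neighborhoods in $K'$ of the vertices of $K$ are nested.
\end{enumerate}

Our first lemma is related to Tucker's description of proper circular-arc graphs \cite{Tu}. We prove it directly.

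\begin{lemma}\label{web}
An imperfect ($3K_1$,\,wheel)-free graph $H$ contains some $C_n^{d-1}\in\cal B$ such that $w(V(H))\le\frac nd\,\omega(H,w)$ for every $w$.
\end{lemma}
\pf{Lemma~\ref{web}}
The complement $H^c$ is ($K_3$, $2K_2\cup K_1$, $C_5\cup K_1$)-free and not bipartite. Repeatedly delete from it a vertex whose neighborhood is contained in that of another vertex, and call the result $F$. Then $H^c$ has a homomorphism to $F$, so $F$ is not bipartite. It suffices to show that $F^c\cong C_n^{d-1}\in\cal B$. Indeed, the preimages of the $n$ intervals of $d$ consecutive vertices are then cliques of $H$ covering each vertex $d$ times. In the rest of the proof, adjacency refers to $F$.

First, $F$ is $C_6$-free. Otherwise, as $F$ is $(K_3,2K_2\cup K_1)$-free, every vertex has two neighbors in one color class of the $C_6$. Two such vertices for the same class have a common neighbor, so are nonadjacent. This makes $F$ bipartite.

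Fix $v$. The graph $F[M(v)]$ is nonempty and $(K_3,2K_2,C_5)$-free. It has no isolated vertex, as such a vertex could have been deleted. So it is connected and bipartite, with nested neighborhoods on each side. Suppose two of its vertices $p,p'$ have the same neighbors in $M(v)$, one of which is $q$. Each of $p,p'$ has a neighbor in $N(v)$ that misses the other, and these two vertices form a $C_6$ with $v,p,q,p'$. So the neighborhoods are distinct. Hence, for some $d\ge2$, the sides can be numbered $p_1,\dots,p_{d-1}$ and $q_1,\dots,q_{d-1}$ so that $p_iq_j$ is an edge exactly when $i+j\ge d$. Call $(q_{d-1},\dots,q_1,v,p_1,\dots,p_{d-1})$ a \emph{window} at $v$. There are two windows at $v$, each the reverse of the other.

Let $C=N(v)\sm N(p_1)$. Then $M(p_1)$ is the union of $\{v,q_1,\dots,q_{d-2}\}$ and $\{p_2,\dots,p_{d-1}\}\cup C$. The first set is stable. So is the second: if $c\in C$ is adjacent to $p_i$, then $c$ misses $q_{d-1}$ and $q_{d-2}$, and $\{c,v,p_1,q_{d-1},q_{d-2}\}$ induces $2K_2\cup K_1$. These sets are therefore the sides of $F[M(p_1)]$, and have equal size. So $C=\{p_d\}$ for some $p_d$. As $p_d$ is the only neighbor of $v$ there, it has the largest neighborhood on its side. Thus $(q_{d-2},\dots,q_1,v,p_1,\dots,p_d)$ is a window at $p_1$.

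Repeating this in both directions gives a sequence $(v_i)_{i\in\mathbb Z}$ in which any $2d-1$ consecutive terms form a window. A window and its reverse cannot both occur. Otherwise the sequence would be symmetric about some point, and some window would repeat a vertex. So the sequence runs periodically through $n\ge 2d-1$ distinct vertices, which form a component $C_n^{d-1}$ of $F^c$. As $F$ is triangle-free and not bipartite, $F^c$ is connected. Finally, $n<3d$ since $F$ is triangle-free, and $n\ge3d-2$ since $p_{d-1}q_{d-1}$ is an edge of $F$. \eop

Label the vertices of $I$ as $z,t,a_1,\dots,a_5,x_1,\dots,x_5$, with indices modulo $5$ and edges
\[a_ia_{i+1},\quad x_ix_{i+1},\quad x_ia_i,\quad x_ia_{i\pm2},\quad za_i,\quad tx_i,\quad zt.\]
Its maximal stable sets are the twenty \emph{faces} $ta_{i-1}a_{i+1}$, $x_ia_{i-1}a_{i+1}$, $a_ix_{i-1}x_{i+1}$ and $zx_{i-1}x_{i+1}$. Its automorphisms act transitively on faces with ordered vertices. Let $I^+$ be obtained from $I-\{x_3,x_4\}$ by adding a vertex $u$ with $N(u)=\{x_1,a_2,a_5\}$.

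\begin{lemma}\label{ico}
For every $w$, $\chi_f(I,w)$ is the largest of $\omega(I,w)$, $\frac13w(V(I))$, and the numbers $w(h)+\frac12w(C)$ over the $5$-wheels of $I$ with hub $h$ and rim $C$.
\end{lemma}
\pf{Lemma~\ref{ico}}
Take an optimal extreme point $\phi$ in (\ref{dual}) such that no coordinate can be increased. We show that $\phi$ is the indicator of a clique, the constant $\frac13$, or a \emph{wheel vector}, which is $1$ on a hub, $\frac12$ on its rim and $0$ elsewhere. We abbreviate $\phi(v)$ to $v$, and call a face \emph{tight} if its sum is $1$.

If $\phi$ has no zero, it is determined by its tight faces, so $\phi\equiv\frac13$. Otherwise a zero lies in a tight face. By symmetry we may assume $x_1=c$ and $z=1-c$, and then $x_3=x_4=0$. The remaining constraints say that $a_2+a_5\le1-c$, that $x_2+x_5\le c$, and that the faces
\[ta_2a_5,\quad ta_3a_5,\quad ta_2a_4,\quad ta_1a_3,\quad ta_1a_4,\quad a_1a_3x_2,\quad a_1a_4x_5,\quad a_1x_2x_5\]
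have sum at most $1$.

Suppose $a_3+a_5+x_2>1$. Then
\[t\le1-a_3-a_5<x_2\le c\quad\text{and}\quad a_1\le1-a_3-x_2<a_5\le1-c.\]
So $x_1,z,a_5,x_2,a_3$ are positive, and none of $ta_2a_5$, $a_1x_2x_5$, $ta_1a_3$, $zx_3x_5$, $x_1x_3a_2$ is tight. Each face containing $a_4$ has its other two vertices in one of these five faces. So $a_4>0$, as it cannot be increased. The wheel vector with hub $a_4$ has rim $\{x_1,z,a_5,x_2,a_3\}$ and is tight on the other fifteen faces. It thus satisfies with equality every constraint that is tight at $\phi$, and so equals $\phi$. The case $a_4+a_2+x_5>1$ is symmetric.

Suppose both sums are at most $1$. We write $\phi=\phi'+\phi''$ with nonnegative summands, where $\phi'$ has face sums at most $c$ and $\phi''$ has face sums at most $1-c$. Put $x_1,x_2,x_5$ into $\phi'$, and $z,a_2,a_5$ into $\phi''$.
\begin{itemize}\itemsep=0pt
\item If $t>c$, put an amount $c$ of $t$ into $\phi'$ and everything else into $\phi''$.
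\item If $a_1>1-c$, put an amount $1-c$ of $a_1$ into $\phi''$ and everything else into $\phi'$.
\item Otherwise put $t$ into $\phi'$ and $a_1$ into $\phi''$. Split $a_3$ into parts at most $c-\max\{t,x_2\}$ and $1-c-\max\{a_1,a_5\}$, which three faces and $a_3+a_5+x_2\le1$ allow. Split $a_4$ symmetrically.
\end{itemize}
If $0<c<1$, then $\phi$ is a convex combination of the distinct feasible points $\phi'/c$ and $\phi''/(1-c)$, a contradiction. So by symmetry $z=1$, and all $x_i$ are $0$. The constraints left are $t+a_{i-1}+a_{i+1}\le1$. Their extreme points are the indicators of cliques and the point with $t=0$ and all $a_i=\frac12$. \eop

\section{Structural properties of ($P_5$,\,$4$-wheel)-free atoms with a $C_5$}\label{sec-C5}
All results in this section are due to Char and Karthick \cite{CK}. The numbers in brackets refer to the arXiv version of their paper.

Let $H$ be a ($P_5$,\,$4$-wheel)-free atom with an induced $C_5$, chosen to be the rim of a $5$-wheel if $H$ contains one. Extend its vertices to disjoint sets $A_1,\dots,A_5$ with maximal union $A$, such that $A_i$ is complete to $A_{i\pm1}$ and anticomplete to $A_{i\pm2}$. Indices are modulo $5$, and $A_{i\pm2}$ stands for $A_{i+2}\cup A_{i-2}$, and similarly for other sets. Classify each vertex outside $A$ by the set of indices $j$ for which it has a neighbor in $A_j$. It belongs to $X_i$ if this set is $\{i,i+2,i-2\}$, to $Y_i$ if it consists of all indices but $i$, to $Z$ if it consists of all indices, and to $T$ if it is empty. Let $X=\bigcup X_i$ and $Y=\bigcup Y_i$. We call this a \emph{$C_5$-partition}. Each statement below also holds with the cyclic order reversed.

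\begin{enumerate}[label=(F\arabic*),series=facts]\itemsep=1pt
\item $V(H)=A\cup X\cup Y\cup Z\cup T$. Each of $A_i$, $X_i$, $T$ induces a $P_3$-free graph. Each $T$-clique is a module and has a neighbor in $X$. [Statements 1, 2, 10, 16, 19, 20; Lemmas 5, 10]
\item $X_i$ is complete to $A_i\cup X_{i\pm1}$. A vertex of $X_i$ is complete or anticomplete to each $A_{i+2}$-clique. It is complete to at least one of $A_{i+2},A_{i-2}$, and to both if it has a neighbor in $T$. [Statements 3, 4, 6, 9, 11]
\item Let $t\in T$ have a neighbor $x$ in an $X_i$-clique $K$, and let $v\in X_{i\pm2}\cup Y_i\cup Y_{i\pm1}\cup Z$ be nonadjacent to $x$. Then $t$ is adjacent to $v$. If $v$ is anticomplete to $K$, then $t$ is complete to $K$. [Statement 21]
\item Suppose $H$ contains a $5$-wheel. Then $Y=\es$, and $Z$ is a nonempty clique, complete to $T$ and anticomplete to $X$. Also $X_i$ is anticomplete to $X_{i+2}$, and one of $A_i,A_{i+1}$ is a clique. There is an $A_i$-clique $A_i^*$ such that $Z\cup X_{i\pm2}$ is complete to $A_i^*$ and anticomplete to $A_i\sm A_i^*$. [Lemmas 3--5]
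\end{enumerate}
If $H$ is wheel-free, then $Z=\es$ and the following hold.
\begin{enumerate}[label=(F\arabic*),resume=facts]\itemsep=1pt
\item An $X_i$-clique $K$ is complete or anticomplete to each $X_{i+2}$-clique $K'$. If it is complete, then there are no other edges between $X_i$ and $X_{i+2}$, $K$ is anticomplete to $X_{i-2}$, and $X_{i+1}=\es$. If it is anticomplete, then $K$ is complete to $A_{i+2}$ or $K'$ is complete to $A_i$. No vertex of $T$ has neighbors in each of $X_{i-1},X_i,X_{i+1}$. [Statement 13; Lemma 6]
\item $Y_i\cup Y_{i+1}$ is a clique. If $Y_{i\pm2}\ne\es$, there is an $A_i$-clique $B_i$ such that $Y_{i\pm2}$ is complete to $B_i$ and anticomplete to $A_i\sm B_i$. If $Y_i$ is not complete to $A_{i+1}$, then $A_{i+1}$ and $A_{i\pm2}$ are cliques. [Statement 17; Lemmas 10, 11]
\item Suppose $X_i\ne\es$. Then $Y_{i\pm2}=\es$, and $Y_{i\pm1}$ is complete to $A_i$ and anticomplete to $X_i$. For every $j$, there is no edge between $Y_j$ and $Y_{j+2}$, and no vertex of $T$ has neighbors in both. [Lemma 12]
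\item Suppose $X_i,Y_i\ne\es$. A vertex of $X_i$ with a neighbor in $A_{i+2}\sm B_{i+2}$ is complete to $Y_i$. If $X_{i-1}\ne\es$, then $X_i$ is anticomplete to $B_{i+2}$. [Proof of Theorem 5, Case 2]
\item Suppose $X=\es$. If every $A_i$ is a clique, then $H$ is $3K_1$-free. Otherwise $Y_j$ is anticomplete to $Y_{j+2}$ for every $j$. [Proof of Lemma 14]
\end{enumerate}
In the wheel-free case, (F2) and (F6) show that an $A_i$-clique is a module whenever $Y_{i\pm1}$ is complete to it. We use this without further mention.

\section{Structure of twin-free ($P_5$,\,$4$-wheel)-free atoms}\label{sec-struc}
\begin{thm}\label{struc}
Let $H$ be a twin-free ($P_5$,\,$4$-wheel)-free atom that contains $C_5$. Then one of the following holds, and in (d)--(g) the graph $H$ is wheel-free.
\begin{enumerate}[label=(\alph*)]\itemsep=0pt
\item $H$ has a vertex of degree two.
\item $H$ is an induced subgraph of $I$.
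\item $H$ is an induced subgraph of $I^+$ that includes $u,z,x_1,a_2,a_3,a_4,a_5$.
\item $H$ is $3K_1$-free.
\item For some vertex $u$, the set $M(u)$ is a clique, $N(u)$ induces a $P_3$-free graph, and each $N(u)$-clique is complete to some vertex of $M(u)$.
\item $H$ has a $C_5$-partition with $X=X_1$, $Y=Y_1\cup Y_2$ and $Y_1\ne\es$, in which $A_i=\{a_i\}$ for $i\le4$, and $A_5$ is stable and complete to $Y_1$.
\item $H$ is $(C_5\cup K_1)$-free and has a $C_5$-partition in which each $Y_i$ is complete to $A_{i\pm1}\cup X_i$ and anticomplete to $Y_{i\pm2}$.
\end{enumerate}
\end{thm}
We assume that (a) fails, and treat three cases. By (F1) and (O2), $T$ is always stable.

\subsection{Atoms with an induced $5$-wheel}
By (F3) and (F4), the sets $Z$, $A_i^*$, $A_i\sm A_i^*$ and the $X_i$-cliques are modules. So $Z=\{z\}$, $A_i^*=\{a_i\}$, each $A_i\sm A_i^*$ is empty or a single vertex $a_i'$, and each $X_i$ is stable.

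Suppose $X_1$ has two vertices. As they are not twins, some vertex of $T$ is adjacent to just one of them. So $X_3=X_4=\es$ by (F3). Also $X_2=X_5=\es$ by (O1), since $x$-$a_4$-$a_3$ is a path for $x\in X_2$. The neighborhoods in $X_1$ of the vertices of $T$ are nested, since otherwise there is a path $t$-$x$-$a_1$-$x'$-$t'$. Take $t$ with the smallest one. Its neighbors in $X_1$ are complete to $T$, so there is only one, and $t$ has degree two. Hence each $X_i$ is empty or a single vertex $x_i$.

At most one vertex of $T$ is complete to $X$. Suppose $t'\in T$ is not. It has at least two neighbors in $X$, so by (F3) and symmetry, $X=\{x_5,x_1,x_2\}$ and $N(t')=\{z,x_2,x_5\}$. Such a vertex is unique. If neither $t'$ nor any $a_i'$ exists, then (b) holds.

Suppose $a_1'$ exists. It does not have degree two, so $x_1$ exists and $N(a_1')=\{x_1,a_2,a_5\}$. Then:
\begin{itemize}\itemsep=0pt
\item $T$ is complete to $x_1$, since otherwise there is a path $a_1'$-$x_1$-$a_3$-$z$-$t$.
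\item No other $a_i'$ exists, by (F4) and because $a_3'$ would give $a_1'$-$x_1$-$a_3$-$x_3$-$a_3'$.
\item At most one of $X_3,X_4,T$ is nonempty. Indeed, $x_3$ and $x_4$ would give $a_1'$-$x_1$-$a_3$-$x_3$-$x_4$. A vertex of $T$ would be adjacent to $x_3$ (or $x_4$) by (F3), contrary to (F2).
\end{itemize}
In particular, $T$ is complete to $X$.

In either remaining case there is just one extra vertex $u$, namely $t'$ or $a_1'$. The graph $H-u$ is an induced subgraph of $I$, and $N(u)$ is a face. Three vertices of $I$ outside this face form a face with two of its vertices, and at most one of them lies in $H$. They are $a_1,x_3,x_4$ when $u=t'$, and $t,x_3,x_4$ when $u=a_1'$. Their antipodes in the icosahedron are $x_1,a_3,a_4$ and $z,a_3,a_4$ respectively, and these lie in $H$. An automorphism of $I$ now gives (c).

\subsection{Wheel-free atoms that contain $C_5\cup K_1$}
Start the partition from the $C_5$ of a $C_5\cup K_1$. The sixth vertex has no neighbor on this cycle, so it lies in $T$ by (F2) and (F6). Below, $a_i$ is any vertex of $A_i$ and $b_i$ is any vertex of $B_i$.

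\begin{claim}\label{c1}
If $t\in T$ has a neighbor $x\in X_1$ and $Y_2\ne\es$, then $Y_2$ is complete to $\{t\}\cup A_1\cup A_3$, $Y_5=\es$, $A_3$ is a clique, and $t$ has no neighbor in $X_3$.
\end{claim}
\pf{Claim~\ref{c1}}
By (F3) and (F7), $Y_2$ is complete to $\{t\}\cup A_1$ and $Y_5=\es$. Let $y\in Y_2$. A nonneighbor $a\in A_3$ of $y$ would give $a$-$x$-$t$-$y$-$b_5$. So the path $x$-$b_4$-$y$ is complete to $A_3$, which is a clique by (O1). If $t$ has a neighbor in $X_3$, then $A_1$ is a clique by symmetry. Moreover $Y=Y_2$ and $X_4=X_5=\es$ by (F7), and $X_2=\es$ by (F8) and (F2). So $A_1$ and $A_3$ are single vertices, and $a_2$ has degree two. $\Diamond$

\begin{claim}\label{c2}
If $t\in T$ has nonadjacent neighbors $x_1\in X_1$ and $x_3\in X_3$, then (b) holds.
\end{claim}
\pf{Claim~\ref{c2}}
By (F7) and Claim~\ref{c1}, $Y=\es$. By (F5), $t$ has no neighbor in $X_2$.

Suppose $t$ has no neighbor in $X_4\cup X_5$. By symmetry it has another neighbor $x\in X_1$. If $x$ and $x_1$ were adjacent, they would be twins by (F2), (F3) and (F5). So they are nonadjacent, and (O1) shows that $A_3\cup A_4$ is a clique and $X_2=X_5=\es$. Each vertex of $X_3\cup X_4$ misses $x$ or $x_1$ by (F5), so is adjacent to $t$. Hence $X_4=\es$ and $X_3$ is complete to $A_1$. Then $A_1$ and $A_3$ are modules, and $a_2$ has degree two.

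So by symmetry $t$ has a neighbor $x_4\in X_4$. By (F5), $X_2$ is anticomplete to $x_4$ and $X_5$ is anticomplete to $x_3$. Thus $t$ is complete to $X_2\cup X_5$, and (F5) forces $X_2=X_5=\es$. Suppose $x\in X_3\sm\{x_3\}$ misses $x_3$, and take neighbors $a\in A_1$ and $a'\in A_5$ of $x$. Then $x_4$-$a$-$a'$ is complete to $\{x,x_3\}$, contrary to (O1). So $X_3$ is a clique, and likewise so is $X_4$.

Each vertex of $X_1$ misses $x_3$ or $x_4$ by (F5), so is adjacent to $t$. Since $N(t)\subseteq N(a_1)$, (O1) shows that it misses both. Thus $X_1$ is anticomplete to $X_3\cup X_4$, and $T$ is complete to $X$ by (F3). Now all the sets $A_i$, $X_i$, $T$ are modules, and (b) holds. $\Diamond$

\smallskip
We may now assume that Claim~\ref{c2} does not apply under any rotation or reflection.

\begin{claim}\label{c3}
If $t\in T$ has nonadjacent neighbors $x\in X_1$ and $v\in X_1\cup Y_1$, then (f) holds.
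\end{claim}
\pf{Claim~\ref{c3}}
First, $A_3\cup A_4$ is a clique and $X=X_1$. If $v\in Y_1$, this follows from (F2), (F7) and (F8). If $v\in X_1$, then (O1) gives the clique and $X_2=X_5=\es$. In that case a vertex of $X_3\cup X_4$ would miss $x$ or $v$, so be adjacent to $t$, and Claim~\ref{c2} would apply.

By (F7), Claim~\ref{c1} and symmetry, $Y=Y_1\cup Y_2$, and $Y_2$ is complete to $A_1\cup A_3$. Since $N(t)\subseteq N(a_3)$, the set $N(t)$ induces a $P_3$-free graph. Suppose $y\in Y_1$ is not complete to $A_2\cup A_5$. By (F6) this set has an edge $aa'$ with $y$ adjacent to $a$ but not to $a'$. If $y$ misses $t$, then (F3) gives the path $t$-$x$-$y$-$a$-$a'$. Otherwise $y$ misses some $x'\in\{x,v\}\cap X_1$, and we get $a'$-$a_1$-$x'$-$t$-$y$. So $Y_1$ is complete to $A_2\cup A_5$. Hence $A_1,\dots,A_4$ and the $A_5$-cliques are modules. Finally $Y_1\ne\es$, since $a_2$ does not have degree two. $\Diamond$

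\smallskip
Suppose neither of the last two claims applies, and let $t\in T$. As $H$ is an atom, $t$ has two nonadjacent neighbors. By (F2), (F6), (F7) and symmetry, they are $x\in X_1$ and $y\in Y_2$. By (F7) and Claim~\ref{c1}, $X=X_1\cup X_2\cup X_3$ and $Y=Y_1\cup Y_2$. By (F8) and (F2), $X_2$ is complete to $Y_2$ and anticomplete to $T$. A neighbor $y'\in Y_1$ of $t$ would give a path $x$-$y'$-$y$ complete to $\{t,a_3\}$, contrary to (O1).

So, by Claim~\ref{c1} and (F3), $N(t)=K\cup Y_2$, where $K$ is the $X_1$-clique of $x$. By (F3), $K$ is complete to $Y_1$, each vertex of $T$ is complete or anticomplete to $K$, and $T$ is complete to $Y_2$. Together with (F2), (F5)--(F7) and Claim~\ref{c1}, this shows that $K$ and $Y_2$ are modules. So $t$ has degree two, a contradiction.

\subsection{($C_5\cup K_1$,\,wheel)-free atoms}
Here $T=\es$. Assume (d) fails. Then $Y_j$ is anticomplete to $Y_{j+2}$ for all $j$, by (F7) and (F9). We use the following criterion.
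\begin{quote}
$(*)$ If $A_{i\pm2}$ is a clique, $X=X_i$, $Y_{i\pm2}=\es$, and $Y_{i\pm1}$ is complete to $A_i$, then (e) holds.
\end{quote}
Indeed, $A_i$ is then a module $\{u\}$, and $M(u)=A_{i\pm2}\cup Y_i$ is a clique. The set $N(u)$ consists of the mutually anticomplete $P_3$-free sets $A_{i+1}\cup Y_{i-1}$, $A_{i-1}\cup Y_{i+1}$ and $X_i$. Each of them is complete to $A_{i+2}$ or to $A_{i-2}$. By (F7), the last two conditions of $(*)$ hold automatically if $X_i\ne\es$.

Suppose $x\in X_1$ and $y\in Y_1$ are nonadjacent. By (F2), (F7) and (F8), the neighbors of $x$ in $A_3\cup A_4$ are exactly $B_3\cup B_4$, and $X=X_1$. Let $a_5\in A_5$ be a neighbor of $y$. A vertex of $A_3\sm B_3$ would be anticomplete to the $C_5$ on $a_1,x,b_3,y,a_5$. So $A_3$ is a clique, and likewise $A_4$. Thus $(*)$ applies. We may therefore assume that each $Y_j$ is complete to $X_j$. Unless (g) holds, some $Y_j$ is not complete to $A_{j\pm1}$.

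Suppose $X\ne\es$, and by symmetry that $Y_1$ is not complete to $A_2$. Then $A_2,A_3,A_4$ are cliques by (F6), and $X=X_1\cup X_5$ by (F7). By (F2) and (F8), one of $X_1,X_5$ is empty. So $(*)$ applies with $i=1$ or $i=5$.

Suppose $X=\es$. By (F9) and symmetry, $A_1$ is not a clique. It is not a module, so we may assume there is $y_4\in Y_4$. Let $a\in A_1\sm B_1$. By (F6), $Y_2\cup Y_5$ is complete to $A_1$, and $Y_j$ is complete to $A_{j\pm1}$ for $j=3,4$. Now $Y_2=\es$, since $y_2\in Y_2$ would give $b_4$-$y_2$-$a$-$b_2$-$y_4$. Also $Y_1$ is complete to $A_5$, since nonadjacent $y_1\in Y_1$ and $a_5\in A_5$ would give $a$-$a_5$-$y_4$-$b_3$-$y_1$.

So $Y_1$ is not complete to $A_2$, or $Y_5$ is not complete to $A_4$. In either case $A_2\cup A_3$ is a clique by (F6). If $Y_3\neq\es$, the mirror images of the two paths above would exclude both possibilities. Hence $Y_3=\es$, and $(*)$ applies with $i=5$. This completes the proof of Theorem~\ref{struc}. \eop

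\section{Coloring ($P_5$,\,$4$-wheel)-free graphs}\label{sec-col}
We prove both parts of Theorem~\ref{weighted} together. Let $(H,w)$ be a counterexample to (I), or to (II), with $|V(H)|$ minimum. For (I), take $k=\lceil\chi_f(H,w)\rceil$ minimum subject to this. For (II), take $w$ to maximize $\chi_f(H,w)/\omega(H,w)$. The maximum over real weights is attained at a rational point, which we scale to be integral. Write $\omega=\omega(H,w)$. A clique is \emph{maximum} if it has weight $\omega$.

\subsection{Minimal counterexamples}
By minimality, $w>0$, and $H$ is imperfect and has no vertex adjacent to all others. Colorings combine along clique cutsets, and so do fractional colorings, by scaling. Hence $H$ is an atom. We also have the following.
\begin{quote}
(D) If a clique $K\subseteq M(u)$ is complete to $N(u)$, then $w(K)<w(u)$.
\end{quote}
Otherwise any coloring or fractional coloring of $H-u$ extends, by giving $u$ colors of $K$. Since adjacent twins can be merged by adding their weights, it follows that $H$ is twin-free. For the two parts we use, respectively, the following properties.
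\begin{quote}
(M) In part (I), in every fractional $k$-coloring, the classes contained in any given stable set $S$ have total mass less than $1$.

(R) In part (II), if $H$ contains $C_5$, there are no five stable sets, repetitions allowed, such that each maximum clique meets at least four of them.
\end{quote}
If (M) fails, decreasing $w$ by $1$ on $S$ gives a fractionally $(k-1)$-colorable weighting. It is $(k-1)$-colorable by minimality, and $S$ supplies the last color. If (R) fails, decrease $w$ by a small $\varepsilon$ on each of the five sets. Then $\omega$ drops by at least $4\varepsilon$ and $\chi_f$ by at most $5\varepsilon$. As $\chi_f(H,w)/\omega>r(H)\ge\frac54$, the ratio increases, a contradiction.

\medskip
Suppose $H$ is $C_5$-free. Longer odd holes contain $P_5$, and odd antiholes on at least nine vertices contain a $4$-wheel. So $H$ contains $C_7^2\cong C_7^c$ by the Strong Perfect Graph Theorem \cite{spgt}. Let $H^*$ consist of a $C_7^2$ on $v_1,\dots,v_7$ and vertices $v_8,v_9$ with $N(v_8)=\{v_1,v_2,v_5\}$ and $N(v_9)=\{v_2,v_5,v_6\}$. By \cite[Theorem 6]{CK}, $H$ arises from $H^*$ by substituting possibly empty $P_3$-free graphs for vertices. So $H$ is an induced subgraph of $H^*$ by (O2).

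(I) The maximal stable sets of $H^*$ are
\[v_1v_4v_9,\quad v_4v_7v_8v_9,\quad v_7v_3v_8v_9,\quad v_3v_6v_8,\quad v_6v_2,\quad v_2v_5,\quad v_5v_1,\]
and each vertex lies in cyclically consecutive ones. We round as in \cite{BOR}. Enlarge the classes of a fractional $k$-coloring to these sets, and lay them out in this order on a circle of length $k$. The sets at the $k$ integer points cover each vertex $v$ at least $w(v)$ times, a contradiction.

(II) As $v_8,v_9$ have degree three, every $C_7^c$ in $H$ consists of $v_1,\dots,v_7$. So the seven graphs $H-v_i$ are perfect, and they cover each vertex at least six times. Hence $\chi_f(H,w)\le\frac76\omega\le r(H)\omega$, a contradiction.

\medskip
So $H$ contains $C_5$, and $r(H)\ge\frac54$. We go through the outcomes of Theorem~\ref{struc}.

\subsection{Outcomes (a)--(f)}
\case{Outcome (a).}
Let $N(u)=\{x,y\}$. Then $x,y$ are nonadjacent, as $H$ is an atom. Split $M(u)$ into the sets $P,Q,D,R$ of vertices adjacent to $x$ only, to $y$ only, to both, and to neither. Since $H$ is $P_5$-free, $P$ is complete to $Q$, and $R$ is anticomplete to $P\cup Q$. For the same reason, no vertex of $D$ distinguishes the ends of an edge inside $P$, $Q$ or $R$. So each component of $H[R]$ is a module. It has two nonadjacent neighbors, so $R$ is stable by (O1) and (O2).

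(I) If $w(u)+w(x)+w(y)\le k$, a $k$-coloring of $H-u$ extends to $H$. Otherwise the classes containing both $x$ and $y$ have mass at least $w(x)+w(y)-(k-w(u))\ge1$. They lie in the stable set $\{x,y\}\cup R$, contrary to (M).

(II) If $P$ or $Q$ is empty, then $\{x,y\}\cup R$ meets every maximal clique, contrary to (R). Otherwise $P$ and $Q$ are stable by (O1) and (O2). Add $R$ to each of
\[\{x,y\},\quad\{x\}\cup Q,\quad\{y\}\cup P,\quad\{u\}\cup P,\quad\{u\}\cup Q.\]
By (D), no clique inside $\{x\}\cup D$ or $\{y\}\cup D$ is maximum. Every other maximal clique meets $R$ or has two vertices in $\{u,x,y\}\cup P\cup Q$. So it meets four of the sets, contrary to (R).

\smallskip
From now on, $H$ has no vertex of degree two.

\case{Outcome (b).}
Extend $w$ by zero to $I$.

(I) By Lemma~\ref{ico}, fractional $k$-colorability is equivalent to the inequalities $w(K)\le k$ for cliques, $2w(h)+w(C)\le2k$ for $5$-wheels, and $w(V(I))\le3k$. If a rim $C$ does not lie in $H$, its inequality follows from two clique inequalities, and we discard it.

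Extend a class of a fractional $k$-coloring to a maximal stable set $S$ of $H$. We claim that, after decreasing $w$ by $1$ on $S$, all the inequalities hold with $k-1$. For an inequality with right side $bk$ that holds with equality, every class contributes $b$, so the claim holds. For any other inequality it suffices that $S$ contributes at least $b-1$. Now $|S|\ge2$, since no vertex of $H$ is adjacent to all others. Also $S$ meets each $5$-wheel of $I$ whose rim lies in $H$. Indeed, by symmetry take the hub to be $z$, and note that every stable subset of $\{t,x_1,\dots,x_5\}$ is anticomplete to some $a_i$. This proves the claim, and the minimality of $k$ gives a $k$-coloring, a contradiction.

(II) The five triangles of a $5$-wheel give $w(h)+\frac12w(C)\le\frac54\omega$. Each vertex of $I$ lies in five of its twenty triangles, so $\frac13w(V(I))\le\frac43\omega$. This suffices if $H=I$. Otherwise we may assume $w(t)=0$. Give the triangles $za_ia_{i+1}$, $x_ia_{i+2}a_{i-2}$ and $x_ix_{i+1}a_{i-2}$ coefficients $\frac3{15}$, $\frac1{15}$ and $\frac7{15}$. This covers each vertex of $I-t$ exactly once, so $\frac13w(V(I))\le\frac{11}9\omega<\frac54\omega$. By Lemma~\ref{ico}, (II) holds for $(H,w)$, a contradiction.

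\case{Outcome (c).}
Listed sets are understood to be intersected with $V(H)$. Let $S^*=\{u,z,x_2,x_5\}$. By (D), each of $a_1,x_2,x_5$ that is present is lighter than $u$. If $t$ is present, it does not have degree two, so we may assume that $x_2$ is present.

(I) Choose a fractional $k$-coloring minimizing the mass $\theta$ of $\{z,x_1\}$. All other classes containing $z$ lie in $S^*$, so $0<\theta<1$ by (M). The classes missing the clique $\{z,a_3,a_4\}$ have integral total mass. Those among them that contain $x_1$ have mass $w(x_1)-\theta$, which is not an integer. So some class $S$ misses $\{z,a_3,a_4,x_1\}$.

We make the following changes on portions of classes of a small common mass. Move $x_1$ from $\{z,x_1\}$ into $S$, and move $S\cap\{u,x_2,x_5\}$ into the class of $z$. It remains to relocate $a_1$ and $t$ if they lie in $S$.
\begin{itemize}\itemsep=0pt
\item The classes containing $u$ but not $a_1$ have mass at least $1$. By (M), one of them misses $z$. Since $N(a_1)=N(u)\cup\{z\}$, we can move $a_1$ there.
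\item By (M), some class $S'$ contains $x_2$ but not $z$. If $t\in S$, then $x_2,x_5\notin S$. So we can move $S'\cap\{x_2,x_5\}$ into the class of $z$, and move $t$ into $S'$.
\end{itemize}
This decreases $\theta$, a contradiction.

(II) Each maximal clique of $H$ is one of the triangles
\[za_ia_{i+1},\quad x_1a_3a_4,\quad x_2a_4a_5,\quad x_5a_2a_3,\quad x_1x_2a_4,\quad x_1x_5a_3,\quad tx_1x_2,\quad tx_1x_5,\]
or one of the edges $ux_1$, $ua_2$, $ua_5$, $x_1a_1$, $x_2a_2$, $x_5a_5$, $zt$. The edges $x_1a_1$, $x_2a_2$ and $x_5a_5$ are not maximum, by (D). The set $S^*$ meets all the other cliques except $x_1a_3a_4$, which is therefore maximum by (R). If $t$ is present, then
\[w(zt)=w(za_3a_4)+w(tx_1x_2)-w(x_1a_3a_4)-w(x_2)<\omega.\]
Each remaining clique meets four of the stable sets
\[S^*,\quad\{x_1,a_2,a_5\},\quad\{x_1,z\},\quad\{u,a_1,a_3,x_2\},\quad\{u,a_1,a_4,x_5\},\]
contrary to (R).

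\case{Outcome (d).}
The complement of $H$ is connected. Otherwise $H$ is the join of an imperfect graph and another graph. The latter is a clique by (O1), and its vertices are adjacent to all others.

(I) The clique-blowup has a $(k+1)$-vertex-critical induced subgraph. By minimality this subgraph uses every vertex of $H$, so its complement is connected. By Gallai's theorem \cite{Ga}, a $(k+1)$-vertex-critical graph with connected complement has at least $2k+1$ vertices. Since $\alpha(H)=2$, we get $\chi_f(H,w)>k$, a contradiction.

(II) The constraints in (\ref{dual}) are $\phi(v)+\phi(v')\le1$ for the edges $vv'$ of $H^c$. An optimal extreme point has values in $\{0,\frac12,1\}$ \cite{NT}. By minimality it has no zero, so $\phi\equiv\frac12$. Lemma~\ref{web} gives $\chi_f(H,w)=\frac12w(V(H))\le r(H)\omega$, a contradiction.

\case{Outcome (e).}
We show that if $\ell\ge\omega$ is an integer and $\chi(H,w)>\ell$, then $\chi_f(H,w)>\ell$ and $\ell<\frac54\omega$. This settles (I). It also settles (II), after multiplying $w$ by $4$.

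Work in the clique-blowup. Let $U$, $N$ and $B$ be the sets replacing $u$, $N(u)$ and $M(u)$. For $x\in N$, let $L(x)$ be its set of nonneighbors in $B$. By (O3), these sets are nested within each $N$-clique $K$. Let $L(K)$ be the largest. If $x,x'$ lie in different $N$-cliques, then $L(x)$ and $L(x')$ are equal or disjoint. Otherwise, by symmetry, there are $p\in L(x')\sm L(x)$ and $q\in L(x)\cap L(x')$, giving $x'$-$u$-$x$-$p$-$q$. So for distinct $K,K'$, the sets $L(K)$ and $L(K')$ are disjoint or equal. If they are equal, every nonempty $L(x)$ with $x\in K\cup K'$ is this set.

Color $B$ with $|B|$ colors, and call the other $\lambda=\ell-|B|$ colors \emph{free}. Each $K\cup B$ induces the complement of a bipartite graph, so is $\ell$-colorable. Hence we can color $K$ with the first $\min\{|K|,\lambda\}$ free colors and $\max\{|K|-\lambda,0\}$ colors of $L(K)$. Cliques with the same set $L(K)$ can use nested sets of its colors.

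Among the cliques with $|K|>\lambda$, take a largest one for each value of $L(K)$, and call these $K_1,\dots,K_s$. If $s=0$, then $N$ uses at most $\omega-|U|$ colors and the coloring extends to $U$. So $s\ge1$, and $N$ uses $\lambda+\sum_j(|K_j|-\lambda)$ colors. As the coloring does not extend,
\begin{equation}\label{myc}
|U|+\sum_{j=1}^s|K_j|+(s-1)|B|>s\ell.
\end{equation}
The sets $L(K_j)$ are disjoint, so each stable set contributes at most $s$ to the left side. Hence $\chi_f(H,w)>\ell$. Next give each clique $U\cup K_j$ the coefficient $\frac1s$. Give $B$ and each clique $K_j\cup(B\sm L(K_j))$ the coefficient $\frac{s-1}s$. This shows that the left side of (\ref{myc}) is at most $(s+\frac{s-1}s)\omega\le\frac54s\omega$. So $\ell<\frac54\omega$.

\case{Outcome (f).}
The set $B=\{a_3,a_4\}\cup Y_1$ is a clique. We have $M(a_4)=\{a_1,a_2\}\cup T$ and $N(a_2)=\{a_1,a_3\}\cup Y_1$.

(I) Choose a fractional $k$-coloring minimizing the mass $\theta$ of the classes containing both $a_2$ and $a_4$. These lie in $\{a_2,a_4\}\cup T$, and the other classes containing $a_4$ lie in $\{a_1,a_4\}\cup T$. So $0<\theta<1$ by (M). The classes missing $B$ have integral total mass, and those among them that contain $a_2$ have mass $w(a_2)-\theta$. So some class $S$ misses $B\cup\{a_2\}$. On a small mass, move $a_2$ from a class containing $a_4$ into $S$. If $a_1\in S$, move $a_1$ in the opposite direction. This decreases $\theta$, a contradiction.

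(II) Fix $y\in Y_1$. Choose a representative in each $X_1$-clique as follows. If the clique has nonneighbors of $y$, take one of them whose neighborhood in $Y_1$ is largest; these neighborhoods are nested by (O3). Otherwise take any vertex. Let $S_0$ consist of $a_2$, $A_5$ and the representatives, and let
\begin{gather*}
S_1=\{a_1,a_3\}\cup T,\qquad S_2=\{a_1,a_4\}\cup T,\\
S_3=\{a_2,a_4\}\cup T,\qquad S_4=\{a_1,y\}\cup(T\sm N(y)).
\end{gather*}
Let $Q$ be a maximal clique. If $a_1\in Q$, then $Q$ meets $S_0,S_1,S_2,S_4$. Suppose $a_1\notin Q$. If $a_2\in Q$, then $Q$ includes $a_3$ and $y$, so it meets $S_0,S_1,S_3,S_4$. If $Q$ meets $A_5$, then it includes $a_4$ and $y$, so it meets $S_0,S_2,S_3,S_4$.

Otherwise $Q$ meets $T$ or includes both $a_3$ and $a_4$, so it meets $S_1,S_2,S_3$. If it misses $S_4$, then by maximality it has a nonneighbor $x\in X_1$ of $y$. Let $x^*$ represent the clique of $x$, and suppose $x^*\ne x$. Then $x^*$ is complete to $Q\cap Y_1$. It is also adjacent to any $t\in Q\cap T$, since otherwise we get $x^*$-$x$-$t$-$y$-$a_2$. So $x^*\in Q$ in any case, and $Q$ meets $S_0$. This contradicts (R).

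\subsection{Outcome (g)}
Here $T=\es$. Place $A_i\cup Y_i$ on \emph{level} $6i$ and $X_i$ on level $6i+5$, modulo $10$. Then $A_{i+2}$ is three levels to the left of $X_i$, while $X_{i+2}$ and $A_{i-2}$ are two and three levels to its right. Each $Y_i$ and each $A_i$-clique is a module, so the even levels are stable. By (F2), (F6) and (F7), vertices whose levels are at cyclic distance $4$ or $5$ are adjacent, and those at distance $1$ are nonadjacent. A pair at distance $3$ has one vertex in $X$ and one in $A$.

The vertices of an $X_1$-clique have nested neighborhoods in $A_3$. Otherwise there is a path $a$-$x$-$x'$-$a'$ with $a,a'\in A_3$ and $x,x'\in X_1$. Adding a vertex of $A_2$ and one of $A_5$ then gives $C_5\cup K_1$. By symmetry and (F2), we can order each $X_i$-clique so that the neighborhoods in $A_{i+2}$ increase and those in $A_{i-2}$ decrease.

Give each vertex a \emph{copy} at each integer \emph{position} congruent to its level. For a copy $p$, let $p+10m$ be the copy of the same vertex $10m$ positions later. For copies $p,q$, let $\delta$ be the position of $q$ minus that of $p$. Write $p<q$ if one of the following holds:
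\begin{itemize}\itemsep=0pt
\item $\delta\ge4$;
\item $\delta\in\{2,3\}$ and the two vertices are adjacent;
\item $\delta=0$ and $p$ precedes $q$ in an $X_i$-clique.
\end{itemize}
This is a strict partial order. Transitivity needs checking only when one step has $\delta=0$, and then it follows from (F5) and the chosen orders. Copies of adjacent vertices are comparable. The levels of a stable set are pairwise at distance at most $3$, so they lie among four consecutive levels. Hence every stable set lifts to an antichain.

A \emph{circuit} $C$ with $m\ge1$ \emph{turns} is a chain $p_1<\dots<p_n<p_1+10m$, where $p_1,\dots,p_n$ are copies of distinct vertices. Extend it periodically. The lift of a stable set and its translates by $10,\dots,10(m-1)$ each meet this chain at most once. So a stable set has at most $m$ vertices in $C$, and $\chi_f(H,w)\ge w(C)/m$.

Conversely, let $\ell$ be an integer with $w(C)\le m\ell$ for every circuit. We use potentials, as in Minty's theorem \cite{Mi}. The conditions
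\[f(p+10)=f(p)+\ell,\qquad f(q)\ge f(p)+w(p)\ \text{ whenever }p<q\]
form a system of difference constraints with no positive cycle, so they have an integral solution. Give the vertex with copy $p$ the colors $f(p),\dots,f(p)+w(p)-1$ modulo $\ell$. As copies of adjacent vertices are comparable, this is an $\ell$-coloring. This proves (I) for $(H,w)$. By scaling, it also shows that $\chi_f(H,w)=\max_Cw(C)/m$.

For (II), fix a maximizing circuit $C$. By minimality of $H$, every maximizing circuit uses all vertices. So the periodic extension of $C$ and its translates partition the copies into $m$ chains, which we call \emph{strands}. Let $p^+$ be the successor of $p$ on its strand, and call $pp^+$ a \emph{step}. Its \emph{length} is the difference of the positions. Then:
\begin{equation}\label{swap}
\text{there are no distinct copies $p,q$ with $p<q^+$ and $q<p^+$.}
\end{equation}
Indeed, if $p,q$ are copies of different vertices, exchanging their successors splits $C$ into two circuits with $m$ turns in total. One of them is maximizing and misses a vertex. If $p,q$ are copies of the same vertex, we get a circuit with the same vertices and fewer turns.

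Call $(x,x')$ a \emph{link} if $x\in X_i$ and $x'\in X_{i+2}$ are nonadjacent, and some strand has a copy of $x'$ and, eight positions later, a copy of $x$.

\begin{claim}\label{link}
No vertex is the first member of one link and the second member of another.
\end{claim}
\pf{Claim~\ref{link}}
Suppose $x\in X_i$ is. Then $X_{i-2},X_i,X_{i+2}$ are nonempty, so $Y=\es$ by (F7). Thus every step into or out of $A$ has length at least $3$.

Every step $pp^+$ with $p$ in $X$ has length at most $3$. Indeed, $p$ has a neighbor $q^+$ in $A$ three positions later, and $q$ is not later than $p$. So a step $pp^+$ of length at least $4$ would contradict (\ref{swap}). By symmetry, every step ending in $X$ has length at most $3$.

Measure positions from a copy of $x$. Its strand has copies at positions $8$ and $-8$. The nonzero steps from $0$ to $8$ have lengths $(2,2,2,2)$, $(3,3,2)$ or $(2,3,3)$. By (F5), a step from $6$ to $8$ would force the level of position $2$, which is $X_{i+2}$, to be empty. So the first nonzero step has length $2$, and the $X_i$-clique of $x$ has a neighbor in $X_{i+2}$. By symmetry it has a neighbor in $X_{i-2}$, contrary to (F5). $\Diamond$

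\smallskip
Now move each $x\in X_i$, with all its copies, by one position. Move it left if it is not complete to $A_{i+2}$, and right if it is not complete to $A_{i-2}$. By (F2), at most one of these cases occurs. If neither occurs, move it left if it is the second member of a link, and right otherwise.

No link $(x,x')$ has $x$ moved left and $x'$ moved right. Indeed, if $x\in X_i$ is moved left, then by Claim~\ref{link} it is not complete to $A_{i+2}$. So $x'$ is complete to $A_i$ by (F5), and is moved left too.

For even $j$, the copies on one strand whose new positions lie in $[j,j+6]$ form a clique of $H$. To see this, take two of them, $p<q$, whose old positions differ by $\delta\le8$.
\begin{itemize}\itemsep=0pt
\item If $\delta\le6$, the vertices are adjacent by the definition of the order.
\item If $\delta=7$, one of them lies in $X$ and was moved towards the other. By the rule for moving, it is complete to the set $A_h$ containing the other.
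\item If $\delta=8$, then $p$ was moved right and $q$ left. So $(q,p)$ is not a link, and the vertices are adjacent.
\end{itemize}
For $j=0,2,\dots,10m-2$ we obtain $5m$ cliques that cover each vertex four times. Hence $\chi_f(H,w)=w(C)/m\le\frac54\omega\le r(H)\omega$. This contradiction completes the proof of Theorem~\ref{weighted}. \eop

\begin{thebibliography}{99}\small\itemsep=0pt
\bibitem{BOR} J.~J.~Bartholdi, J.~B.~Orlin and H.~D.~Ratliff, Cyclic scheduling via integer programs with circular ones, Oper. Res. 28 (1980) 1074--1085.
\bibitem{Ben} Y.~Benchetrit, Integer round-up property for the chromatic number of some $h$-perfect graphs, Math. Program. 164 (2017) 245--262.
\bibitem{CK} A.~Char and T.~Karthick, Coloring of ($P_5$, 4-wheel)-free graphs, Discrete Math. 345 (2022) 112795; arXiv:2004.01365.
\bibitem{CKsurvey} A.~Char and T.~Karthick, $\chi$-boundedness and related problems on graphs without long induced paths: A survey, Discrete Appl. Math. 364 (2025) 99--119.
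\bibitem{CKS} S.~A.~Choudum, T.~Karthick and M.~A.~Shalu, Perfect coloring and linearly $\chi$-bound $P_6$-free graphs, J. Graph Theory 54 (2007) 293--306.
\bibitem{CO} M.~Chudnovsky and A.~Ovetsky, Coloring quasi-line graphs, J. Graph Theory 54 (2007) 41--50.
\bibitem{spgt} M.~Chudnovsky, N.~Robertson, P.~Seymour and R.~Thomas, The strong perfect graph theorem, Ann. of Math. 164 (2006) 51--229.
\bibitem{EN} F.~Eisenbrand and M.~Niemeier, Coloring fuzzy circular interval graphs, European J. Combin. 33 (2012) 893--904.
\bibitem{Ga} T.~Gallai, Kritische Graphen II, Publ. Math. Inst. Hungar. Acad. Sci. 8 (1963) 373--395.
\bibitem{GM} S.~Gerke and C.~McDiarmid, Graph imperfection, J. Combin. Theory Ser. B 83 (2001) 58--78.
\bibitem{Gy} A.~Gy\'arf\'as, Problems from the world surrounding perfect graphs, Zastos. Mat. 19 (1987) 413--441.
\bibitem{Mi} G.~J.~Minty, A theorem on $n$-coloring the points of a linear graph, Amer. Math. Monthly 69 (1962) 623--624.
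\bibitem{MR} M.~Molloy and B.~Reed, Graph Colouring and the Probabilistic Method, Springer, 2002.
\bibitem{NT} G.~L.~Nemhauser and L.~E.~Trotter, Properties of vertex packing and independence system polyhedra, Math. Program. 6 (1974) 48--61.
\bibitem{Ng} T.~H.~Nguyen, Polynomial $\chi$-boundedness for excluding $P_5$, arXiv:2512.24907.
\bibitem{Reed} B.~Reed, $\omega$, $\Delta$, and $\chi$, J. Graph Theory 27 (1998) 177--212.
\bibitem{Tu} A.~Tucker, Structure theorems for some circular-arc graphs, Discrete Math. 7 (1974) 167--195.
\bibitem{Wu} D.~Wu, The optimal binding function for $(P_5,W_4)$-free graphs, arXiv:2612.14976.
\end{thebibliography}

\end{document}
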